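\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{\sc Step}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[A short proof of the Jordan property for algebraic groups]
{A short proof of the Jordan property for algebraic groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hu's theorem that every algebraic group over a field of
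characteristic $p>0$ is $p$-Jordan. It reduces the theorem to the case of $\GL_n$
by means of one linear representation, which need not be algebraic.
The argument covers characteristic zero and automorphism groups of projective
varieties as well, and it gives the optimal exponent $3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\noindent
The study of finite subgroups of algebraic groups goes back to the following
theorem of Jordan.

\begin{theorem}[{\cite{Jordan1878}}]\label{thm-Jordan}
There is a function $J(n)$ such that, over all fields $k$ of characteristic zero,
each finite group $\Gamma\le\GL_n(k)$ has a normal abelian subgroup of index at
most $J(n)$.
\end{theorem}

In characteristic $p>0$ the same bound holds for \emph{$p'$-groups}, that is,
finite groups of order prime to $p$ (see \cite[2.9]{BF66}). A bound for all finite
subgroups has to involve $|\Gamma|_p$, the largest power of $p$ dividing
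$|\Gamma|$. Brauer and Feit \cite{BF66} found such a bound, and Larsen and Pink
made it cubic.

\begin{theorem}[{\cite[Theorem~0.4]{LP11}}]\label{thm-LP}
There is a function $J'(n)$ such that, over all fields $k$ of characteristic
$p>0$, each finite group $\Gamma\le\GL_n(k)$ has a normal abelian $p'$-subgroup
of index at most $J'(n)\,|\Gamma|_p^3$.
\end{theorem}

For $p=0$ we put $|\Gamma|_p=1$ and count every finite group as a $p'$-group.
We also take $J'(n)\ge J(n)$. With these conventions Theorem~\ref{thm-LP} holds
for all $p\ge0$.

\begin{definition}[{cf.~\cite[Definitions~1.2 and 1.6]{Hu20}}]
A group is \emph{$p$-Jordan} if, for suitable constants $J$ and $e$, each of its
finite subgroups $\Gamma$ has a normal abelian $p'$-subgroup of index at most
$J\,|\Gamma|_p^e$. It is \emph{generalized $p$-Jordan} if this holds for its
finite $p'$-subgroups.
\end{definition}

Hu \cite[Theorems~1.3 and 1.7]{Hu20} proved both properties for every algebraic
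group, meaning a group scheme of finite type over a field, not necessarily affine,
smooth or connected. The purpose of this note is to give a simpler proof. It
yields the following sharper statement.

\begin{theorem}\label{thm-main}
Let $G$ be an algebraic group over a field $k$ of characteristic $p\ge0$.
There is a constant $J'(G)$ such that each finite group $\Gamma\le G(k)$ has a
normal abelian $p'$-subgroup $A$ with
\[
[\Gamma:A]\le J'(G)\,|\Gamma|_p^3 .
\]
In particular, $G(k)$ is $p$-Jordan and generalized $p$-Jordan.
\end{theorem}

\begin{remark}
The exponent obtained in \cite{Hu20} is $3(r+1)c$, where $c$ is the number of
components of $G$ and $r$ is the rank of a certain central torus. The value $3$
is optimal in general: for $q=p^a\ge4$, the group $\SL_2(\mathbb F_q)$ has order
$q(q^2-1)$, and its normal abelian subgroups have order at most $2$.
\end{remark}

\begin{remark}
In characteristic zero, Theorem~\ref{thm-main} is due to Meng and Zhang
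\cite[Theorem~1.3]{MZ18}. Popov \cite{Popov18} gave a short proof of that case
from the conjugacy of maximal compact subgroups of Lie groups, a tool with no
counterpart for $p>0$. We refer to \cite{LMZ25} for a survey.

For $p>0$, Hu starts from Rosenlicht's decomposition $G=G_\aff\cdot G_\ant$ of a
connected group and lifts $\Gamma$, in two stages, to a finite subgroup of
$G_\aff\times G_\ant$. To find a lift and control its $p$-part, he uses Lucchini
Arteche's effective quasi-splitting theorem \cite[Theorem~3.2]{LA17} and the
theorem that anti-affine groups in positive characteristic are semi-abelian.
He also needs estimates for products and for finite quotients.

Our proof keeps only Rosenlicht's decomposition and the case of $\GL_n$. We do not
lift $\Gamma$. Instead we extend representations of $G_\aff(k)$ to the abstract
group $G(k)$, which takes just Schur's lemma and the divisibility of $k^\times$.
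The idea of combining Rosenlicht's decomposition with a passage to a subgroup
whose commutators are central comes from \cite[Lemma~3.7]{MZ18}.
\end{remark}

The same proof recovers Hu's results on automorphism groups
\cite[Theorems~1.9 and 1.10]{Hu20}, now with an exponent independent of the
variety. The case $p=0$ is \cite[Theorem~1.6]{MZ18}. Varieties are understood to
be geometrically integral.

\begin{theorem}\label{thm-aut}
For every projective variety $X$ over a field of characteristic $p\ge0$ there is a
constant $J'_X$ such that each finite group $\Gamma\le\Aut(X)$ has a normal abelian
$p'$-subgroup of index at most $J'_X\,|\Gamma|_p^3$.
\end{theorem}

\section{Preliminaries}\label{sec-prelim}

\noindent
Extending the ground field only enlarges $G(k)$ and $\Aut(X)$. We therefore take
$k$ to be algebraically closed in the rest of the note.

\subsection{A group-theoretic lemma}

The following lemma concerns abstract groups. Its first construction is the
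familiar gluing of representations of a central product along a central character
(cf.~\cite[\S3.7]{Gorenstein} for finite groups).

\begin{lemma}\label{lemma-rep}
Let $H$ be a group with center $Z$. Suppose that $H=LZ$ for a subgroup $L$ which
is given as a subgroup of $\GL_n(k)$, $n\ge1$. Then $H$ has a representation
$\rho$ over $k$, with $0<\dim\rho\le n^2+n$, such that
\begin{enumerate}
\item $\ker\rho\le Z$;
\item every element of $[H,H]\cap\ker\rho$ is a unipotent element of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_s$ be the composition factors of the $L$-module $k^n$. By Schur's
lemma, $L\cap Z$ acts on $V_i$ through a character. The abelian group $k^\times$
is divisible, hence injective, so this character extends to a homomorphism
$\chi_i\colon Z\to k^\times$. Let $H$ act on $V_i$ by
\[
(lz)\cdot v=\chi_i(z)\,lv\qquad(l\in L,\ z\in Z,\ v\in V_i).
\]
Let $H$ also act on the linear span $E$ of $L$ in the algebra of $n\times n$
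matrices by
\[
(lz)\cdot x=lxl^{-1}\qquad(l\in L,\ z\in Z,\ x\in E).
\]
These formulas define representations of $L\times Z$. They are trivial on the pairs
$(t,t^{-1})$ with $t\in L\cap Z$, so they do descend to $H$. Write $\tau$ for the
representation on $V_1\oplus\dots\oplus V_s$, and $\rho$ for the one on
$V_1\oplus\dots\oplus V_s\oplus E$.

If $lz$ acts trivially on $E$, then $l$ commutes with $L$, hence with $LZ=H$.
This gives (1). Next, $[H,H]=[L,L]\le L$ because $Z$ is central. An element of
$L\cap\ker\tau$ acts trivially on every composition factor of $k^n$, so it is
unipotent. This gives (2), even with $\tau$ in place of $\rho$.
\end{proof}

\subsection{An algebraic group-theoretic theorem}

From the structure theory of algebraic groups we need only the following
classical fact.

\begin{theorem}[{Rosenlicht \cite[Corollary~5, p.~440]{Rosenlicht56};
see also \cite[Theorem~5.1.1]{Brion17}}]\label{thm-Rosenlicht}
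A smooth connected algebraic group $G$ over $k$ has a closed affine subgroup
$G_\aff$ and a closed central subgroup $G_\ant$ such that
$G(k)=G_\aff(k)\cdot G_\ant(k)$.
\end{theorem}

Being affine, $G_\aff$ embeds in some $\GL_n$. Thus Lemma~\ref{lemma-rep} applies
to $H=G(k)$ and $L=G_\aff(k)$. The resulting $\rho$ is in general not algebraic,
as algebraic representations are trivial on the anti-affine group $G_\ant$. This
does no harm, since we only use its restrictions to finite groups.

\section{Proofs of theorems}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Replacing $G$ by $G_\red$ does not change $G(k)$, so let $G$ be smooth. Let
$G^\circ$ be its neutral component, and put $H=G^\circ(k)$ and $c=[G(k):H]$. Fix
$n$ and $\rho$ as provided by Theorem~\ref{thm-Rosenlicht} and
Lemma~\ref{lemma-rep}. For a finite group $\Gamma\le G(k)$, set
$\Gamma^\circ=\Gamma\cap H$. From now on we use only that
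\begin{equation}\label{eq-setup}
\Gamma^\circ\le H,\qquad \Gamma^\circ\trianglelefteq\Gamma,\qquad
[\Gamma:\Gamma^\circ]\le c .
\end{equation}

\begin{step}\label{step1}
Induce $\rho|_{\Gamma^\circ}$ to $\Gamma$. This gives a representation of dimension
at most $d\coloneqq c(n^2+n)$; let $N$ be its kernel. The summands of the induced
representation are permuted like the cosets of $\Gamma^\circ$, and $\Gamma^\circ$
acts on one of them through $\rho$. Hence $N\le\Gamma^\circ\cap\ker\rho$.
Since $\Gamma/N$ embeds in $\GL_d(k)$, Theorem~\ref{thm-LP} provides a normal
subgroup $M$ of $\Gamma$, containing $N$, such that $M/N$ is an abelian $p'$-group
and
\[
[\Gamma:M]\le J'(d)\,|\Gamma/N|_p^3 .
\]
\end{step}

\begin{step}\label{step2}
Let $B=M\cap\Gamma^\circ$, a normal subgroup of $\Gamma$ with $[M:B]\le c$.
The group $B/N$ is an abelian $p'$-group, and $N$ is central in $B$ by
Lemma~\ref{lemma-rep}(1). So $B$ is nilpotent, and is therefore the direct product
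of its Sylow subgroups. Let $A$ be the product of those belonging to primes other
than $p$. It is characteristic in $B$, hence normal in $\Gamma$, and
$[B:A]=|B|_p=|N|_p$.

As $[A,A]\le N$, Lemma~\ref{lemma-rep}(2) shows that the $p'$-group $[A,A]$
consists of unipotent matrices. But a unipotent matrix other than the identity has
order divisible by $p$ if $p>0$, and infinite order if $p=0$. Thus $A$ is abelian.
Finally,
\[
[\Gamma:A]=[\Gamma:M]\,[M:B]\,[B:A]
\le J'(d)\,|\Gamma/N|_p^3\cdot c\cdot|N|_p
\le c\,J'(d)\,|\Gamma|_p^3 .
\]
\end{step}

The theorem follows, with $J'(G)=c\,J'\bigl(c(n^2+n)\bigr)$.
\end{proof}

For a projective variety $X$, let $\Aut^\circ(X)$ be the group of $k$-points of the
reduced neutral component of its automorphism group scheme. That component is a
smooth connected algebraic group, and $\Aut^\circ(X)$ is normal in $\Aut(X)$
(see \cite[\S7]{Brion17}). We use the same geometric input as \cite{Hu20}: there is
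an integer $\ell_X$ such that
\[
[\Gamma:\Gamma\cap\Aut^\circ(X)]\le\ell_X
\quad\text{for all finite groups }\Gamma\le\Aut(X).
\]
This is \cite[Lemma~2.5 and Remark~2.6]{MZ18}; see \cite[\S4]{CS24} for an account
in arbitrary characteristic.

\begin{proof}[Proof of Theorem~\ref{thm-aut}]
Take $H=\Aut^\circ(X)$ and $c=\ell_X$, and fix $n$ and $\rho$ for $H$ as before.
Every finite group $\Gamma\le\Aut(X)$ satisfies \eqref{eq-setup} with
$\Gamma^\circ=\Gamma\cap H$. Steps~\ref{step1} and~\ref{step2} then give the
assertion with $J'_X=\ell_X\,J'\bigl(\ell_X(n^2+n)\bigr)$.
\end{proof}

The last remark is not needed for the theorems. It shows that the method also
recovers the explicit constants of \cite{Hu20}.

\begin{remark}
Keep the notation $H$, $n$, $c$ from the proof of Theorem~\ref{thm-main}. First let
$\Gamma\le H$, and use only the $n$-dimensional representation $\tau$ from the proof
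of Lemma~\ref{lemma-rep}. Put $N=\Gamma\cap\ker\tau$, and let $B/N$ be a normal
abelian $p'$-subgroup of least index in $\Gamma/N\le\GL_n(k)$. Then $[B,B]$
consists of unipotent matrices. If $\Gamma$ is a $p'$-group, it follows that $B$
is abelian, and $[\Gamma:B]\le J(n)$.

Otherwise $[B,B]$ is a $p$-group, so $B$ has a normal Sylow $p$-subgroup $P$ with
abelian quotient, and $|P|=|N|_p$. By the Schur--Zassenhaus theorem, $B$ has an
abelian subgroup of index $|P|$. The Chermak--Delgado theorem
\cite[Theorem~1.41]{Isaacs08} says that a finite group with an abelian subgroup of
index $m$ has a characteristic abelian subgroup of index at most $m^2$
(compare \cite[Remark~3.1]{Hu20}). The $p'$-part of the subgroup so obtained is
normal in $\Gamma$, of index at most
\[
[\Gamma:B]\,|P|^3\le J'(n)\,|\Gamma/N|_p^3\,|N|_p^3=J'(n)\,|\Gamma|_p^3 .
\]
Hence $H$ satisfies the same bounds as $\GL_n(k)$.

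For an arbitrary finite group $\Gamma\le G(k)$, apply this to $\Gamma\cap H$ and
intersect the at most $c$ conjugates under $\Gamma$ of the resulting subgroup.
This gives the bound $c\,J(n)^c$ for $p'$-groups, and
$c\,\bigl(J'(n)\,|\Gamma|_p^3\bigr)^c$ in general. The first is the bound of
\cite{Hu20}, and the second is no larger than the one found there.
\end{remark}

\end{document}
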